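# A short proof of equidistribution on nilmanifolds along Hardy field functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tsinas's equidistribution and pointwise convergence theorems for orbits on nilmanifolds along Hardy field functions, with his threshold $t^\varepsilon$ lowered to $\log t$. The proof does not use the theorems of Green–Tao or Ratner, or Leibman's theorem on polynomial orbits, and it never sorts the functions by growth rate. We show directly that a Hardy sequence of polynomial growth in a nilmanifold is equidistributed as soon as its projection to the horizontal torus is.

## 1. Introduction

Fix a Hardy field $\mathcal H$, that is, a field of germs at $+\infty$ of real functions that is closed under differentiation. As in [Ts], we assume that $\mathbb R[t]\subset\mathcal H$. A function has *polynomial growth* if it is $O(t^c)$ for some $c$. Call $f\in\mathcal H$ *far* if
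$$|f(t)-q(t)|/\log t\to\infty\qquad\text{for every }q\in\mathbb Q[t].$$
A *nilmanifold* is a quotient $G/\Gamma$ of a nilpotent Lie group by a lattice, meaning a discrete cocompact subgroup. We ignore the finitely many initial terms at which a sequence may be undefined.

**Theorem 1.** *Let $a=(a_1,\dots,a_k)\in\mathcal H^k$ have polynomial growth. Let $X_i=G_i/\Gamma_i$ be nilmanifolds, $b_i\in G_i$ and $x_i\in X_i$. Consider the sequence*
$$\big(b_1^{\lfloor a_1(n)\rfloor}x_1,\dots,b_k^{\lfloor a_k(n)\rfloor}x_k\big)\tag{I}$$
*and, when the $G_i$ are connected and simply connected, the sequence*
$$\big(b_1^{a_1(n)}x_1,\dots,b_k^{a_k(n)}x_k\big).\tag{R}$$

*(a) If $\lambda\cdot a$ is far for every nonzero $\lambda\in\mathbb R^k$, then (I) is equidistributed in $\prod_i\overline{b_i^{\mathbb N}x_i}$ and (R) is equidistributed in $\prod_i\overline{b_i^{\mathbb R}x_i}$.*

*(b) If every $\lambda\cdot a$ is far or has a finite limit, then the Cesàro averages of every continuous function along (I) and along (R) converge.*

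With $t^\varepsilon$ in place of $\log t$, which is a stronger hypothesis, (a) and (b) are Theorems 1.1 and 1.2 of Tsinas [Ts]. His mean ergodic theorem is an application of (b), and we do not repeat that deduction.

We derive Theorem 1 from the following criterion. A *horizontal character* is a continuous homomorphism $\chi:G\to\mathbb R$ with $\chi(\Gamma)\subset\mathbb Z$.

**Theorem 2.** *Let $X=G/\Gamma$ be a nilmanifold with $G$ connected and simply connected. Let $g(t)$ be a curve in $G$ such that the coordinates of $\log g(t)$ lie in $\mathcal H$ and have polynomial growth. If $\chi(g(n))$ is equidistributed mod $1$ for every horizontal character $\chi\neq0$, then $g(n)\Gamma$ is equidistributed in $X$.*

### Previous results

- Boshernitzan [Bo] settled the case of tori. Leibman [Le] proved the criterion for polynomial sequences, and Green and Tao [GT] made it quantitative.
- Frantzikinakis [Fr] used [GT] to prove Theorem 1(a) for $k=1$, and for functions of distinct growth with $t^{k_i}\log t\prec a_i\prec t^{k_i+1}$. He conjectured (a) in general.
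- Richter [Ri] proved the criterion for products $\prod b_i^{a_i(n)}$ with commuting $b_i$, by a van der Corput induction. For Cesàro averages he needs a condition on the derivatives of the $a_i$ that excludes, for example, $t\log t$.
- Tsinas [Ts] proved Theorem 1 with $t^\varepsilon$. He puts the span of the $a_i$ in a normal form and separates polynomial, slow and fast parts. He then finds a window length that suits all their Taylor expansions at once, and applies [GT] on a subnilmanifold given by Ratner's theorem.
- A recent preprint of Bergelson and Reilly [BR] extends Richter's method and criterion to a wide class of weighted averages. It deduces mean convergence theorems whose hypothesis, for Cesàro averages, is of logarithmic type.

### What is new

The main contribution is the proof. It needs no normal form, no tuned window length, no van der Corput induction and no equidistribution theorem for polynomial orbits. Beyond textbook analysis, its inputs are listed in Section 2. To my knowledge Theorem 2, which assumes neither commutativity nor any side condition on growth, is also new. In view of [BR], I claim no priority for the logarithmic threshold in the commuting case.

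The proof has two steps. First, the limit measures of a fast curve that turns only a bounded amount are invariant in the direction of the curve. By induction on dimension, all local limit measures of Hardy *curves* are therefore homogeneous (Section 4). Second, recording the whole Taylor polynomial of $g$ turns the sum over integers into an integral along a Hardy curve in a larger nilmanifold (Section 5).

Several ideas are borrowed. Taylor expansion is used in [Fr] and [Ts], and the device for integer parts comes from [Fr]. Invariance of limit measures along curves is the method of Shah [Sh]; see [PS] and [BSX] for o-minimal curves. Lemma 5 combines central Fourier expansion, as in [Pa], with Mautner's classical argument. Formula (2) is a soft form of the factorization step in [GT]. Lifting polynomial orbits to linear ones goes back to Furstenberg and to [Le].

## 2. Background

Except where we treat (I), all ambient groups are connected, simply connected and nilpotent. We write $\mathfrak g$ for the Lie algebra of $G$, $\mathfrak g=\mathfrak g_1\supset\mathfrak g_2\supset\cdots$ for its lower central series, and $Z$ for the centre of $G$. The Haar probability measure of $X=G/\Gamma$ is $m_X$. We put $b^t=\exp(t\log b)$, $e(t)=e^{2\pi it}$ and $\mu(F)=\int F\,d\mu$. A closed connected subgroup $H$ is *rational* if $H\cap\Gamma$ is a lattice in $H$. In that case $H/(H\cap\Gamma)$ embeds in $X$.

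We use the following standard facts; see [CG, Chapters 1 and 5] and [Ra, Chapter II].

* **(F1)** The map $\exp:\mathfrak g\to G$ is a diffeomorphism, and the group law is polynomial in these coordinates. The closed connected subgroups are the sets $\exp\mathfrak h$ with $\mathfrak h$ a subalgebra. If $\mathfrak h+\mathfrak g_2=\mathfrak g$, then $\mathfrak h=\mathfrak g$.
* **(F2)** A discrete subgroup $\Gamma$ is a lattice if and only if $\log\Gamma$ spans $\mathfrak g$.
* **(F3)** The centre, the groups $\exp\mathfrak g_j$ and the kernels of horizontal characters are rational. If $N$ is normal and rational, the image of $\Gamma$ in $G/N$ is a lattice.

Three more classical facts, all also used in [Ts], enter only in Section 6. In the last two, $G$ is any nilpotent Lie group, $b\in G$ and $x\in G/\Gamma$.

* **(F4)** If $f\in\mathcal H$ is far and has polynomial growth, then $f(n)$ is equidistributed mod $1$ [Bo, Theorem 1.3].
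* **(F5)** The system $(\overline{b^{\mathbb Z}x},b)$ embeds in a system $(G'/\Gamma',b')$ of the same kind with $G'$ connected and simply connected [Le, §1.11].
* **(F6)** The set $\overline{b^{\mathbb N}x}=\overline{b^{\mathbb Z}x}$ is a subnilmanifold, and its Haar measure is its only $b$-invariant probability measure [HK, Chapter 11]. This serves only to identify the limit for (I).

A nonzero element of $\mathcal H$ is invertible, so it eventually has no zeros. Applied to derivatives, this shows that every element is eventually monotone. We need two further consequences.

**Lemma 3.** *(a) Given $w_1,\dots,w_m\in\mathcal H$, there is $t_0$ such that every real linear combination of the $w_i$ with at least $m$ zeros in $[t_0,\infty)$ vanishes identically there.*

*(b) If $f\in\mathcal H$, $c\in\mathbb Z$ and $f=O(t^c)$, then $f'=O(t^{c-1})$.*

*Proof.* (a) We use induction on $m$, the case $m=1$ being clear. We may assume $w_1\ne0$. Choose $t_0$ so that $w_1$ has no zeros in $[t_0,\infty)$ and the claim holds for $(w_2/w_1)',\dots,(w_m/w_1)'$. If a combination $f$ has $m$ zeros, then $(f/w_1)'$ has $m-1$ zeros by Rolle's theorem. Hence $f/w_1$ is constant, and so it is zero.

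(b) Otherwise the eventually monotone function $t^{1-c}f'$ tends to $\pm\infty$. The mean value theorem then gives $|f(2t)-f(t)|/t^c\to\infty$, a contradiction. ∎

## 3. Two ways to recognise Haar measure

Call a probability measure $\mu$ on $X$ *horizontally uniform* if $\mu(e\circ\chi)=0$ for each of the countably many horizontal characters $\chi\neq0$. Equivalently, its image in the torus $G/[G,G]\Gamma$ is Haar measure. Call $\mu$ *homogeneous* if it is invariant under a closed connected subgroup and is carried by one orbit of that subgroup.

**Lemma 4.** *Suppose that $\mu$ is horizontally uniform, is invariant under a closed connected subgroup $H$, and is carried by countably many $H$-orbits. Then $\mu=m_X$.*

*Proof.* Countably many translates of the image of $H$ in $G/[G,G]\Gamma$ have full Haar measure. A proper linear subspace of $\mathfrak g/\mathfrak g_2$ has null image in this torus. So $\mathfrak h+\mathfrak g_2=\mathfrak g$, and $H=G$. ∎

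**Lemma 5.** *Suppose that $\mu$ is invariant under a nontrivial one-parameter subgroup, and that its image in $G/z^{\mathbb R}\Gamma$ is Haar measure for every $z\in Z\cap\Gamma$ with $z\neq1$. Then $\mu=m_X$.*

*Proof.* For a character $\theta$ of the torus $Z/(Z\cap\Gamma)$, let
$$C_\theta=\{F\in C(X):F(zx)=\theta(z)F(x)\text{ for all }z\in Z,\ x\in X\}.$$
These spaces are $G$-invariant, and by Fejér's theorem they span a dense subspace of $C(X)$. If $\theta=1$ or $\dim Z\ge2$, then $\theta$ is trivial on one of the groups $z^{\mathbb R}$ in the hypothesis, so $\mu=m_X$ on $C_\theta$. It remains to show that $\mu$ vanishes on $C_\theta$, as $m_X$ does, when $\dim Z=1$ and $\theta\ne1$.

For $F\in C_\theta$ the function $|F|^2$ is $Z$-invariant, so
$$|\mu(F)|^2\le\mu(|F|^2)=m_X(|F|^2).$$
Hence there is a unique $\phi$ in the $L^2(m_X)$-closure of $C_\theta$ with $\mu(F)=\langle F,\phi\rangle$ on $C_\theta$. By uniqueness, $\phi$ is fixed by $\exp(\mathbb Rv)$ for some $v\neq0$. Among all such $v$, choose one lying in $\mathfrak g_j$ with $j$ maximal.

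Suppose that $v$ is not central. Since $\operatorname{ad}v$ is nilpotent, there is $w$ with $v':=[v,w]\ne0$ and $[v,v']=0$. For $t\in\mathbb R$,
$$\exp(nv)\exp(tw/n)\exp(-nv)=\exp(tw/n+tv').$$
The action of $G$ on $L^2(m_X)$ is unitary and strongly continuous, so
$$\|\exp(tw/n+tv')\phi-\phi\|=\|\exp(tw/n)\phi-\phi\|\longrightarrow0\qquad(n\to\infty).$$
Thus $\exp(\mathbb Rv')$ fixes $\phi$. As $v'\in\mathfrak g_{j+1}$, this contradicts the choice of $v$.

So $v$ is central, and $Z=\exp(\mathbb Rv)$ fixes $\phi$. Since $\theta\neq1$, this forces $\phi=0$. ∎

## 4. Limits of Hardy curves are homogeneous

Let $T$ run through a sequence of reals tending to infinity, and let $I\subset(0,\infty)$ be a compact interval. All statements concern large $T$.

Measurable maps $x_T:I\to X$ have *limit family* $(\mu_s)_{s\in I}$, a measurable family of probability measures on $X$, if
$$\int_I\Phi(s,x_T(s))\,ds\to\int_I\mu_s(\Phi(s,\cdot))\,ds\qquad\text{for all }\Phi\in C(I\times X).$$
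By weak-$*$ compactness and disintegration, a limit family exists along a subsequence, and it is then unique for almost every $s$. Approximation in $L^1(I)$ shows that the same convergence holds for $\Phi(s,x)=\psi(s)F(x)$ with $\psi$ bounded and measurable and $F$ continuous.

Call a sequence of functions on $I$ *tame* if it has the form
$$f_T(s)=\sum_{i=1}^m c_{i,T}\,w_i(Ts),$$
with fixed $w_i\in\mathcal H$ and arbitrary real $c_{i,T}$. Sums, products and derivatives of tame sequences are tame. By Lemma 3(a), $f_T$ either vanishes on $I$ or has fewer than $m$ zeros there.

Call curves $g_T:I\to G$ *tame* if the coordinates of $\log g_T$ are tame. By (F1), products and homomorphic images of tame curves are tame. The velocity $\xi_T=g_T'g_T^{-1}\in\mathfrak g$ is a polynomial in $\log g_T$ and its derivative, so its coordinates are tame as well.

**Lemma 6.** *Let $g_T$ be tame and let $x_T=g_T\Gamma$ have limit family $(\mu_s)$. After passing to a subsequence, almost every $s$ satisfies at least one of the following:*

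1. *the $\xi_T$ are uniformly bounded on a neighbourhood of $s$;*
2. *$\mu_s$ is invariant under a nontrivial one-parameter subgroup.*

*Proof.* Fix a Euclidean norm on $\mathfrak g$ and put
$$\rho_T=(1+|\xi_T|^2)^{-1/2},\qquad v_T=\rho_T\xi_T.$$
The derivatives of $\rho_T$ and of the coordinates of $v_T$ are $\rho_T^3$ times tame sequences. So a bounded number of points cut $I$ into intervals on which all these bounded functions are monotone. Pass to a subsequence along which the cut points converge and, by Helly's selection theorem, $\rho_T\to\rho$ and $v_T\to v$ pointwise. Then $\rho^2+|v|^2=1$, and $\rho$ is piecewise monotone.

All but finitely many $s$ are therefore interior to a compact interval $J$ on which the $\rho_T$ are monotone and $\rho$ is either everywhere positive or identically zero. If $\rho>0$ on $J$, then (1) holds, because $\rho_T$ attains its minimum on $J$ at an endpoint.

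Suppose that $\rho=0$ on $J$, so that $|v|=1$ there. For $F\in C^1(X)$ and $w\in\mathfrak g$, write $\partial_wF(x)=\frac d{dt}F(\exp(tw)x)|_{t=0}$. This is linear in $w$. For $[\alpha,\beta]\subset J$, integration by parts and the monotonicity of $\rho_T$ give
$$\Big|\int_\alpha^\beta\partial_{v_T(s)}F(x_T(s))\,ds\Big|=\Big|\int_\alpha^\beta\rho_T\,(F\circ x_T)'\,ds\Big|\le2\|F\|_\infty\max\{\rho_T(\alpha),\rho_T(\beta)\}\to0.$$
By dominated convergence we may replace $v_T$ by $v$ on the left. Passing to the limit gives
$$\int_\alpha^\beta\mu_s(\partial_{v(s)}F)\,ds=0.\tag{1}$$
The interval $[\alpha,\beta]$ is arbitrary and $C^1(X)$ is separable. So for almost every $s\in J$ we have $\mu_s(\partial_{v(s)}F)=0$ for all $F\in C^1(X)$. Applying this to the functions $x\mapsto F(\exp(tv(s))x)$ shows that their $\mu_s$-integrals do not depend on $t$. Thus $\mu_s$ is invariant under $\exp(\mathbb Rv(s))$. ∎

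**Proposition 7.** *If $g_T$ is tame and $g_T\Gamma$ has limit family $(\mu_s)$, then almost every $\mu_s$ is homogeneous.*

*Proof.* We use induction on $\dim G$, the case $\dim G=0$ being trivial. Passing to a subsequence does not change $(\mu_s)$. By a diagonal argument, we may assume that the conclusion of Lemma 6 holds for $g_T$, and also for $\chi\circ g_T$ on $\mathbb R/\mathbb Z$ for every horizontal character $\chi\neq0$.

*Case 1: for some $\chi\ne0$, the derivatives $(\chi\circ g_T)'$ are uniformly bounded on a compact interval $J$.* Choose $\gamma\in\Gamma$ with $\chi(\gamma)\ne0$. On $J$ we can write
$$\chi(g_T(s))/\chi(\gamma)=m_T+\epsilon_T(s),$$
where $m_T\in\mathbb Z$ and the $\epsilon_T$ are tame, uniformly bounded and uniformly Lipschitz. The curves $q_T=\gamma^{-\epsilon_T}g_T\gamma^{-m_T}$ are tame and lie in the proper rational subgroup $\ker\chi$. They satisfy
$$g_T(s)\Gamma=\gamma^{\epsilon_T(s)}q_T(s)\Gamma.\tag{2}$$
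Along a subsequence, $\epsilon_T\to\epsilon$ uniformly by Arzelà–Ascoli, and $q_T\Gamma$ has a limit family $(\nu_s)$. By induction, almost every $\nu_s$ is homogeneous. By (2), $\mu_s$ is the translate $\gamma^{\epsilon(s)}\nu_s$ for almost every $s\in J$, so it is homogeneous too.

Let $U$ be the union of the interiors of all such intervals $J$. Countably many of them cover $U$, so the claim holds almost everywhere on $U$.

*Case 2: $s\notin U$.* The first alternative of Lemma 6 fails at $s$ for every $\chi\circ g_T$ with $\chi\neq0$. It also fails for $g_T$, because such a $\chi$ exists and $(\chi\circ g_T)'=d\chi(\xi_T)$. So for almost every $s\notin U$:

- the image of $\mu_s$ under each $\chi\ne0$ is rotation invariant, so $\mu_s$ is horizontally uniform;
- $\mu_s$ is invariant under a nontrivial one-parameter subgroup.

By induction, for almost every $s$ the image of $\mu_s$ in each of the countably many quotients $G/z^{\mathbb R}\Gamma$ of Lemma 5 is homogeneous. For $s$ as above these images are also horizontally uniform, so they are Haar measures by Lemma 4. Lemma 5 now gives $\mu_s=m_X$. ∎

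## 5. Proof of Theorem 2

**Taylor polynomials.** Let $u=\log g$, with $|u(t)|=O(t^c)$ for a positive integer $c$. The polynomial map $(w,w')\mapsto\log(\exp(w)\exp(-w'))$ vanishes when $w=w'$. So it is $O\big((1+|w|+|w'|)^\ell|w-w'|\big)$ for some $\ell\in\mathbb N$. Put $d=c(\ell+1)$ and
$$p_t(h)=\exp\Big(\sum_{i=0}^d u^{(i)}(t)\,h^i/i!\Big).$$
By Lemma 3(b) and Taylor's theorem, the sum equals $u(t+h)+O(t^{c-d-1})$ for bounded $h$. Since $c\ell+c-d-1=-1$, we obtain
$$p_t(h)\,g(t+h)^{-1}\to1\quad\text{as }t\to\infty,\text{ locally uniformly in }h.\tag{3}$$

**A nilmanifold of polynomials.** Let $\mathfrak p$ be the span of the maps $h\mapsto h^iw$ with $w\in\mathfrak g_j$, $j\ge1$ and $0\le i\le dj$. Under the pointwise bracket it is a finite-dimensional nilpotent Lie algebra, and it is invariant under translation of $h$. Its group $P$ consists of the maps $\exp\circ f:\mathbb R\to G$ with $f\in\mathfrak p$, multiplied pointwise. It contains every $p_t$. Since degrees are bounded, the values at a fixed finite set of integers determine the elements of $P$ and its topology.

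It follows that $\Lambda=\{p\in P:p(\mathbb Z)\subset\Gamma\}$ is discrete. It contains $h\mapsto\gamma^{h^i}$ whenever $\gamma\in\Gamma\cap\exp\mathfrak g_j$ and $i\le dj$. So it is a lattice, by (F2) and (F3). Put
$$Y=P/\Lambda,\qquad y_n=p_n\Lambda,\qquad \pi:Y\to X,\quad\pi(p\Lambda)=p(0)\Gamma.$$
Then $\pi(y_n)=g(n)\Gamma$.

Now adjoin the translations. Let $\widehat G=P\rtimes\{\tau^r:r\in\mathbb R\}$, where $\tau^rp\tau^{-r}=p(\cdot+r)$. This group is nilpotent. Indeed, give $\log\tau=d/dh$ weight $1$, and give $h^iw$ with $w\in\mathfrak g_j$ weight $(d+1)j-i$. The weights are positive and bounded, and they add under brackets.

The subgroup $\widehat\Gamma=\Lambda\tau^{\mathbb Z}$ is a lattice in $\widehat G$. The nilmanifold $\widehat G/\widehat\Gamma$ contains $Y$ and fibres over $\mathbb R/\mathbb Z$, with fibre $\tau^rY$ over $r$. The action of $P$ preserves each fibre.

**From the sum to an integral.** Put $\hat g(t)=p_t\tau^t$. For $n\in\mathbb N$ and $0\le r\le1$,
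$$\hat g(n+r)\widehat\Gamma=\delta_{n,r}\,\tau^ry_n,\qquad\text{where }\delta_{n,r}(h)=p_{n+r}(h)\,p_n(h+r)^{-1}.\tag{4}$$
Compare both $p_{n+r}(h)$ and $p_n(h+r)$ with $g(n+r+h)$ using (3). This shows that $\delta_{n,r}\to1$ in $P$ as $n\to\infty$, uniformly in $r$.

Let $I=[1,2]$ and take any sequence $T\to\infty$. Pass to a subsequence along which $s\mapsto y_{\lfloor Ts\rfloor}$ has a limit family $(\nu_s)$. Taking $r=1$ in (4) shows that $\tau\nu_s=\nu_s$ for almost every $s$. For continuous $\Phi$, (4) also gives
$$\int_1^2\Phi\big(s,\hat g(Ts)\widehat\Gamma\big)\,ds=\frac1T\sum_{T\le n\le2T}\int_0^1\Phi(n/T,\tau^ry_n)\,dr+o(1).$$
So $s\mapsto\hat g(Ts)\widehat\Gamma$ has the $\tau^{\mathbb R}$-invariant limit family
$$\hat\mu_s=\int_0^1\tau^r\nu_s\,dr.\tag{5}$$
The curves $\hat g(Ts)=p_{Ts}\tau^{Ts}$ are products of tame curves. By Proposition 7, almost every $\hat\mu_s$ is homogeneous.

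**Back to $X$.** The maps $s\mapsto g(\lfloor Ts\rfloor)\Gamma$ have limit family $\mu_s=\pi_*\nu_s$. By hypothesis, $\int_\alpha^\beta e(\chi(g(\lfloor Ts\rfloor)))\,ds\to0$ for all $[\alpha,\beta]\subset I$ and all $\chi\ne0$. So almost every $\mu_s$ is horizontally uniform.

Fix $s$ with all the properties above, and let $H$ be the identity component of the stabiliser of $\hat\mu_s$ in $\widehat G$. It contains $\tau^{\mathbb R}$, so $H=H_0\tau^{\mathbb R}$, where $H_0=H\cap P$ is connected by (F1). By homogeneity, $\hat\mu_s$ is carried by one orbit $Hy$, and we may take $y\in Y$. This orbit is $\tau^{\mathbb R}$-invariant, so by (5) the measure $\nu_s$ is carried by
$$Hy\cap Y=\bigcup_{m\in\mathbb Z}H_0\tau^my.$$

Each $p\in H_0$ preserves $\hat\mu_s$ and every fibre. Uniqueness of the disintegration (5) gives $p\tau^r\nu_s=\tau^r\nu_s$ for almost every $r$. Letting $r\to0$ gives $p\nu_s=\nu_s$.

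Since $\pi(py')=p(0)\pi(y')$ for all $y'\in Y$, the measure $\mu_s$ is invariant under the closed connected group $\{p(0):p\in H_0\}$ and is carried by countably many of its orbits. By Lemma 4, $\mu_s=m_X$.

The sequence $T\to\infty$ was arbitrary, so for every $F\in C(X)$,
$$\frac1T\int_T^{2T}F\big(g(\lfloor t\rfloor)\Gamma\big)\,dt\to m_X(F)\qquad(T\to\infty).$$
Splitting $[1,N]$ at $N/2,N/4,\dots$ gives $\frac1N\sum_{n\le N}F(g(n)\Gamma)\to m_X(F)$. ∎

## 6. Proof of Theorem 1

The hypothesis of (a) implies that of (b), so we assume the latter throughout.

**The sequence (R).** Let $G/\Gamma=\prod_iX_i$ and $x=(x_1,\dots,x_k)$. Let $A:\mathbb R^k\to G$ be the homomorphism $A(t_1,\dots,t_k)=(b_1^{t_1},\dots,b_k^{t_k})$. The sequence (R) is $A(a(n))x$.

Let $W$ be the subspace of those $\lambda\in\mathbb R^k$ for which $\lambda\cdot a$ has a finite limit, and let $V=W^\perp$. Decompose $a=a_V+a_W$ orthogonally. Then $a_W(t)$ tends to some vector $w$. With $x'=A(w)x$, we have
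$$A(a(n))x=A(a_W(n)-w)\,A(a_V(n))x'.$$
The first factor tends to $1$, so it suffices to study $A(a_V(n))x'$. Replacing $\Gamma$ by the stabiliser of $x'$, we may assume that $x'$ is the identity coset.

Choose a rational subgroup $H\supset A(V)$ such that no nonzero horizontal character of $H$ vanishes on $A(V)$. By (F3), a rational subgroup of least dimension containing $A(V)$ has this property. For each horizontal character $\chi\ne0$ of $H$, there is then a nonzero $\lambda\in V$ with
$$\chi\big(A(a_V(t))\big)=\lambda\cdot a_V(t)=\lambda\cdot a(t).$$
Since $\lambda\notin W$, this function is far. By (F4) and Theorem 2, $A(a_V(n))x'$ is equidistributed in $Hx'$. This proves (b) for (R).

In case (a) we have $V=\mathbb R^k$ and $x'=x$. We may take $H=\prod_iH_i$, where $H_i$ is a rational subgroup of $G_i$ of least dimension containing $b_i^{\mathbb R}$. Indeed, a horizontal character of this product that vanishes on $A(\mathbb R^k)$ vanishes on each $H_i$. So the limit distribution is the product of the Haar measures of the $H_ix_i$. These have full support, whence $H_ix_i=\overline{b_i^{\mathbb R}x_i}$. This proves (a) for (R).

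**The sequence (I).** If $a_i$ has a finite limit, then $\lfloor a_i(n)\rfloor$ is eventually constant by monotonicity, and we discard that coordinate. So we may assume that every $a_i$ is far. By (F5), we may also assume that every $G_i$ is connected and simply connected.

Apply the result for (R) to the elements $(b_i,1)\in G_i\times\mathbb R$ and the points $(x_i,0)\in X_i\times\mathbb R/\mathbb Z$. It shows that
$$\big(b_i^{a_i(n)}x_i,\ a_i(n)\bmod1\big)_{i\le k}$$
has a limit distribution $\sigma$. The sequence (I) is the image of this one under $\Pi=\prod_i\Pi_i$, where
$$\Pi_i(y,r)=b_i^{-\{r\}}y$$
and $\{r\}$ is the fractional part. The map $\Pi$ is continuous except where some circle coordinate is $0$. That set is $\sigma$-null, because each circle marginal of $\sigma$ is Lebesgue measure by (F4). Hence (I) has limit distribution $\Pi_*\sigma$, which proves (b).

In case (a), $\sigma=\bigotimes_i\sigma_i$ with $\sigma_i$ invariant under $(b_i,1)$. Since $\Pi_i\circ(b_i,1)=b_i\circ\Pi_i$, the measure $(\Pi_i)_*\sigma_i$ is $b_i$-invariant. It is the limit distribution of $b_i^{\lfloor a_i(n)\rfloor}x_i$, so it is carried by $\overline{b_i^{\mathbb Z}x_i}$. By (F6), it is the Haar measure of $\overline{b_i^{\mathbb N}x_i}$. Thus $\Pi_*\sigma$ is the product of these Haar measures, which proves (a). ∎
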